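\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the noncommutative factor theorem]{A short proof of the noncommutative topological factor theorem for rank-one product lattices}
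\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 22D25, 22E40, 37A55}
\keywords{Intermediate $\rC^*$-subalgebras, boundary crossed products, lattices in products, weak convergence}

\begin{abstract}
Houdayer and Le Bars classified the $\rC^*$-algebras lying between the reduced $\rC^*$-algebra of an irreducible lattice in a product of rank-one groups and its boundary crossed product. We give a short proof of their theorem, in its full generality, which uses neither a commutative factor theorem nor Powers averaging. The retraction of the boundary onto a coordinate line is a pointwise limit of lattice elements. For a generic line, the corresponding conjugates of any element of the crossed product converge weakly to a function of one coordinate, and this reduces the problem to the Stone--Weierstrass theorem. The commutative factor theorem for product boundaries is recovered as a by-product.
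\end{abstract}

\maketitle

\section{Introduction}

Factor theorems say that a higher-rank lattice sees no more quotients of the Furstenberg boundary than its ambient group does. The model is Margulis's theorem: for an irreducible lattice $\Gamma$ in a higher-rank semisimple Lie group $G$, the only measurable $\Gamma$-factors of the boundary $G/P$ are the flag manifolds $G/Q$ with $P\subset Q$ \cite[Theorem~IV.2.11]{Ma91}. Dani proved the same for continuous factors \cite{Da84}. Boutonnet and Houdayer extended the measurable statement to the von Neumann subalgebras of the boundary crossed product that contain the group \cite{BH23}.

Houdayer and Le Bars \cite{HLB26} recently obtained a $\rC^*$-algebraic factor theorem for lattices in products of rank-one groups. The purpose of this note is to give a simpler proof of it.

We keep their setting. Fix $n\geq2$ and write $N=\{1,\ldots,n\}$. For each $i\in N$, we are given a continuous action of a second countable locally compact group $G_i$ on an infinite compact metrizable space $X_i$, with kernel $K_i$. An element $g\in G_i$ is \emph{north--south} if it fixes two distinct points $g^-,g^+\in X_i$ and if $g^k\xi\to g^+$ as $k\to+\infty$, uniformly for $\xi$ in compact subsets of $X_i\setminus\{g^-\}$. A \emph{rank-one boundary action} is one that has a north--south element and is \emph{$2$-transitive}, that is, transitive on ordered pairs of distinct points.

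Let $\Gamma$ be a lattice in $G=G_1\times\cdots\times G_n$. To a subset $S\subset N$ we attach
\[
X_S=\prod_{i\in S}X_i,
\qquad
\mathcal A_S=\rC(X_S)\rtimes_r\Gamma.
\]
Pulling back functions gives inclusions $\rC(X_S)\subset\rC(X_N)$ and $\mathcal A_S\subset\mathcal A_N$. A $\rC^*$-subalgebra of $\mathcal A_N$ is \emph{intermediate} if it contains $\mathcal A_\varnothing=\rC^*_\lambda(\Gamma)$. The canonical unitaries $u_t$, $t\in\Gamma$, satisfy $u_t^*fu_t=f\circ t$, and the canonical expectation $\rE:\mathcal A_N\to\rC(X_N)$ satisfies $\rE(fu_t)=0$ for $t\neq e$. An action of $\Gamma$ is \emph{topologically free} when no element $t\neq e$ fixes a nonempty open set pointwise.

\begin{maintheorem}[Houdayer--Le Bars]\label{thm:main}
Let $G_i\curvearrowright X_i$, $i\in N$, be rank-one boundary actions, and let $\Gamma<G$ be a lattice such that
\begin{enumerate}[\rm (i)]
\item $\Gamma$ has dense image in each $G_i/K_i$;
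\item $\Gamma$ has the approximation property {\rm(AP)} of Haagerup and Kraus;
\item $\Gamma$ acts topologically freely on each $X_i$.
\end{enumerate}
Then $S\mapsto\mathcal A_S$ is an order isomorphism, for inclusion, from the subsets of $N$ onto the intermediate $\rC^*$-subalgebras of $\mathcal A_N$. The subset $S$ corresponding to an intermediate $\rC^*$-subalgebra $\mathcal D$ satisfies
\[
\rC^*(\rE(\mathcal D))=\mathcal D\cap\rC(X_N)=\rC(X_S).
\]
\end{maintheorem}

The motivating special case is that of real Lie groups.

\begin{maincorollary}[Houdayer--Le Bars]\label{cor:lie}
For $i\in N$, let $G_i$ be a connected simple Lie group of real rank one with trivial center, and let $X_i=G_i/P_i$, where $P_i$ is a minimal parabolic subgroup. Let $\Gamma<G$ be a lattice that projects densely to every proper subproduct. Then $S\mapsto\mathcal A_S$ is an order isomorphism from the subsets of $N$ onto the intermediate $\rC^*$-subalgebras of $\mathcal A_N$.
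\end{maincorollary}

Both statements are proved in Section~\ref{sec:proof}. Applications of Theorem~\ref{thm:main} to trees and to groups over local fields can be found in \cite[Section~5]{HLB26}. In Section~\ref{sec:further} we record what else the proof gives. It recovers the commutative factor theorem, and it works under a weaker form of (iii) that allows some reducible lattices.

\subsection*{Relation to earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know is the original one. It has two main components. The first is a commutative factor theorem, obtained by classifying the closed invariant equivalence relations on $X_N$ \cite[Lemma~2.2 and Theorems~2.3--2.5]{HLB26}. It is applied once to $\rC^*(\rE(\mathcal D))$ and once to $\mathcal D\cap\rC(X_N)$. The second is an averaging argument in the style of Powers \cite{Po75}, based on partitions of $\Gamma$ and norm estimates in the regular representation \cite[Lemmas~4.1 and~4.2]{HLB26}. It shows that the two resulting subsets of $N$ agree. Neither component is needed here.

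We do retain three ideas from \cite{HLB26}. Lattice elements that contract some coordinates and nearly fix the others are produced by Poincar\'e recurrence, as in \cite[Proposition~2.1]{HLB26}. The underlying fact is Selberg's property~(S) for lattices; see \cite{Bo60}. These elements are used to show that $\mathcal D$ contains slices of functions in $\rE(\mathcal D)$ at points with trivial stabilizer. Finally, (AP) enters through Suzuki's Fourier reconstruction \cite[Proposition~3.4]{Su17}, whose short proof we recall.

The other ingredients also have precedents. Recovering slices as limits of translates is the mechanism behind the measurable factor theorems of Margulis and of Bader and Shalom \cite{Ma91,BS06}. The computation in Lemma~\ref{lem:weak} is an asymptotic form of a standard one: a state concentrated at a point vanishes on $u_t$ whenever $t$ moves that point (compare \cite{AS94}). Haagerup \cite{Ha16} and Kennedy \cite{Ke20} related such statements about states to Powers averaging by Hahn--Banach duality. Closest to our argument is the work of Amrutam, Glasner and Glasner \cite[Section~4]{AGG24}, which builds on \cite{Am21}. They apply this computation to sequences that tend to the identity on one space and contract an auxiliary boundary, and then pass through Powers averages to obtain $\rE(\mathcal D)\subset\mathcal D$ for certain uniformly rigid actions.

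The simplification comes from two observations. Slices in a \emph{single} variable already determine $\mathcal D$, so no factor theorem has to be known in advance. Moreover, a generic such slice is the weak limit of one sequence of conjugates, so no average has to be built or estimated.

\subsection*{Idea of the proof}
For $j\in N$, put $Y_j=X_{N\setminus\{j\}}$, so that $X_N=X_j\times Y_j$. For $z\in Y_j$, consider the retraction onto the coordinate line $X_j\times\{z\}$,
\[
r_{j,z}:X_N\to X_N,
\qquad
r_{j,z}(\xi,y)=(\xi,z).
\]
Recurrence gives a sequence $(\gamma_m)$ in $\Gamma$ that converges to $r_{j,z}$ at every point. If $z$ has trivial stabilizer, dominated convergence and the Cauchy--Schwarz inequality turn this into
\[
u_{\gamma_m}^*au_{\gamma_m}\longrightarrow\rE(a)\circ r_{j,z}
\quad\text{weakly, for every }a\in\mathcal A_N.
\]
An intermediate algebra $\mathcal D$ is weakly closed, as is any closed subspace of a Banach space. So if some function in $\rE(\mathcal D)$ depends on the $j$-th coordinate, then $\mathcal D$ contains a nonconstant function of that coordinate alone. By $2$-transitivity and density, the translates of this function separate the points of $X_j$, and hence $\rC(X_j)\subset\mathcal D$. Thus $\mathcal D$ contains every coordinate on which its Fourier coefficients depend, and (AP) finishes the proof.

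\subsection*{AI statement}
This note was written by an AI system and has not been refereed.

\tableofcontents

\section{Weak limits and Fourier reconstruction}\label{sec:limits}

\subsection{Recurrence and pointwise convergence}

The first lemma uses none of the conditions (i)--(iii). We need convergence at every point, because the limit will be integrated against arbitrary measures. To obtain it, we place the repelling points in shrinking \emph{punctured} balls around the attracting points.

\begin{lemma}\label{lem:pointwise}
Let $G_i\curvearrowright X_i$, $i\in N$, be rank-one boundary actions and let $\Gamma<G$ be a lattice. For every $j\in N$ and $z\in Y_j$, there is a sequence $(\gamma_m)$ in $\Gamma$ such that $\gamma_mx\to r_{j,z}(x)$ for all $x\in X_N$.
\end{lemma}

\begin{proof}
Choose compatible metrics $d_i$ on $X_i$ and give $X_N$ the metric $d=\max_id_i$. The map $r=r_{j,z}$ is then $1$-Lipschitz. For $\varepsilon>0$, put
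\[
O_i=\{\xi\in X_i\mid0<d_i(\xi,z_i)<\varepsilon\}\quad(i\neq j),
\qquad
L_\varepsilon=X_j\times\prod_{i\neq j}(X_i\setminus O_i).
\]
Each point of $X_N$ lies in $L_\varepsilon$ for all small enough $\varepsilon$. It therefore suffices to find, for each $\varepsilon$, some $\gamma\in\Gamma$ with $d(\gamma x,r(x))<3\varepsilon$ for all $x\in L_\varepsilon$.

The open set $O_i$ is nonempty, since an infinite compact homogeneous space has no isolated point. By $2$-transitivity, we can conjugate a north--south element to get $g_i\in G_i$ with $g_i^+=z_i$ and $g_i^-\in O_i$. Put $g_j=e$ and $g=(g_i)_{i\in N}$. Choose $0<\delta<\varepsilon$ such that each $O_i$ contains the ball of radius $2\delta$ around $g_i^-$. The set
\[
U=\{b\in G\mid d(bx,x)<\delta\text{ for all }x\in X_N\}
\]
is a symmetric open neighborhood of $e$. For $y\in UL_\varepsilon$ and $i\neq j$ we have $d_i(y_i,g_i^-)\geq\delta$. Hence $g^k\to r$ uniformly on $UL_\varepsilon$.

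The image of $U$ in $G/\Gamma$ has positive measure for the invariant probability measure, since countably many of its translates cover $G/\Gamma$. By Poincar\'e recurrence, $g^kU\Gamma$ meets $U\Gamma$ for arbitrarily large $k$. Take such a $k$ with $d(g^ky,r(y))<\varepsilon$ for all $y\in UL_\varepsilon$. Then there are $b,c\in U$ with $\gamma=bg^kc\in\Gamma$, and for $x\in L_\varepsilon$,
\[
d(\gamma x,r(x))
\leq d(bg^kcx,g^kcx)+d(g^kcx,r(cx))+d(r(cx),r(x))
<3\varepsilon.\qedhere
\]
\end{proof}

\subsection{Weak convergence of conjugates}

The second lemma holds for any action. The weak topology on a $\rC^*$-algebra always means the one defined by its Banach space dual.

\begin{lemma}\label{lem:weak}
Let a discrete group $\Lambda$ act on a compact Hausdorff space $X$, and let $(\gamma_m)$ be a sequence in $\Lambda$ converging pointwise to a continuous map $r:X\to X$. Suppose that $t\,r(X)\cap r(X)=\varnothing$ for all $t\in\Lambda\setminus\{e\}$. Then
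\[
u_{\gamma_m}^*au_{\gamma_m}\longrightarrow\rE(a)\circ r
\quad\text{weakly, for every }a\in\rC(X)\rtimes_r\Lambda.
\]
\end{lemma}

\begin{proof}
The states span the dual. So fix a state $\varphi$ and put $\varphi_m(a)=\varphi(u_{\gamma_m}^*au_{\gamma_m})$. We must show that $\varphi_m(a)\to\varphi(\rE(a)\circ r)$. Both sides are linear and contractive in $a$, so we may assume that $a=fu_t$ with $f\in\rC(X)$ and $t\in\Lambda$.

On $\rC(X)$, the state $\varphi$ is integration against a probability measure. Dominated convergence gives
\begin{equation}\label{eq:dominated}
\varphi_m(f)=\varphi(f\circ\gamma_m)\longrightarrow\varphi(f\circ r)
\qquad\text{for all }f\in\rC(X),
\end{equation}
which is the case $t=e$.

Let $t\neq e$. By Urysohn's lemma, there is a continuous function $h_1:X\to[0,1]$ equal to $0$ on $r(X)$ and to $1$ on $t\,r(X)$. Then $h_2=1-h_1\circ t$ also vanishes on $r(X)$. Since $h_1a=a(h_1\circ t)$, we have $a=h_1a+ah_2$. By the Cauchy--Schwarz inequality and \eqref{eq:dominated},
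\[
|\varphi_m(a)|\leq\|a\|\bigl(\varphi_m(h_1^2)^{1/2}+\varphi_m(h_2^2)^{1/2}\bigr)\longrightarrow0.
\]
This is the required limit, because $\rE(a)=0$.
\end{proof}

\subsection{Fourier reconstruction}

We use (AP) \cite{HK94} in the form stated in \cite[Definition~2.3]{Su17}. There is a net of finitely supported functions $\psi_\alpha$ on $\Gamma$ whose multipliers $M_\alpha:\lambda_t\mapsto\psi_\alpha(t)\lambda_t$ satisfy $M_\alpha\otimes\id\to\id$, pointwise in norm, on $\rC^*_\lambda(\Gamma)\otimes_{\min}\rB(\ell^2)$. The next statement and its proof are a special case of \cite[Proposition~3.4]{Su17}, where the idea is credited to Zacharias \cite{Za06}.

\begin{proposition}[Suzuki]\label{prop:fourier}
Assume that $\Gamma$ has {\rm(AP)}, and let $S\subset N$. If $a\in\mathcal A_N$ satisfies $\rE(au_t^*)\in\rC(X_S)$ for all $t\in\Gamma$, then $a\in\mathcal A_S$.
\end{proposition}

\begin{proof}
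Represent the separable algebra $\mathcal A_N$ faithfully on $\ell^2$. By Fell's absorption principle \cite[Proposition~4.1.7]{BO08}, the assignment $fu_t\mapsto\lambda_t\otimes fu_t$ extends to an isometric embedding $\iota$ of $\mathcal A_N$ into $\rC^*_\lambda(\Gamma)\otimes_{\min}\rB(\ell^2)$. The finite sums $a_\alpha=\sum_t\psi_\alpha(t)\rE(au_t^*)u_t$ lie in $\mathcal A_S$, and $\iota(a_\alpha)=(M_\alpha\otimes\id)(\iota(a))\to\iota(a)$. Hence $a_\alpha\to a$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lie}}\label{sec:proof}

\subsection{The classification}

Say that $f\in\rC(X_N)$ \emph{depends on} $j\in N$ if it is nonconstant on some line $X_j\times\{z\}$, $z\in Y_j$. Changing one coordinate at a time shows that $f\in\rC(X_S)$ if and only if $f$ depends on no index outside $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an intermediate $\rC^*$-subalgebra $\mathcal D$, define
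\[
S=\{j\in N\mid\text{some function in }\rE(\mathcal D)\text{ depends on }j\}.
\]
Then $\rE(\mathcal D)\subset\rC(X_S)$.

\smallskip\noindent
\emph{Step 1. For $j\in S$, the algebra $\mathcal D\cap\rC(X_j)$ contains a nonconstant function.}
Choose $a\in\mathcal D$ such that $\rE(a)$ depends on $j$. The points $z\in Y_j$ for which $\rE(a)$ is nonconstant on $X_j\times\{z\}$ form a nonempty open set. By (iii), and because $n\geq2$, the countable group $\Gamma$ acts topologically freely on $Y_j$. By Baire's theorem, this open set therefore contains a point $z$ with trivial stabilizer.

For $t\neq e$, the range $X_j\times\{z\}$ of $r_{j,z}$ is disjoint from its translate $X_j\times\{tz\}$. By Lemmas~\ref{lem:pointwise} and~\ref{lem:weak}, the nonconstant function $f=\rE(a)\circ r_{j,z}\in\rC(X_j)$ is a weak limit of elements $u_{\gamma_m}^*au_{\gamma_m}$ of $\mathcal D$. Norm closed subspaces are weakly closed, so $f\in\mathcal D$.

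\smallskip\noindent
\emph{Step 2. For $j\in S$, we have $\rC(X_j)\subset\mathcal D$.}
Let $f$ be as in Step~1, and let $\xi\neq\eta$ in $X_j$. The set
\[
\{gK_j\in G_j/K_j\mid f(g\xi)\neq f(g\eta)\}
\]
is open, and it is nonempty by $2$-transitivity. By (i), it contains the image of some $\gamma\in\Gamma$. Then $f\circ\gamma=u_\gamma^*fu_\gamma$ belongs to $\mathcal D\cap\rC(X_j)$ and separates $\xi$ from $\eta$. By the Stone--Weierstrass theorem, the unital $\rC^*$-algebra $\mathcal D\cap\rC(X_j)$ is all of $\rC(X_j)$.

\smallskip\noindent
\emph{Step 3. Conclusion.}
The constants and the algebras $\rC(X_j)$, $j\in S$, generate $\rC(X_S)$. Step~2 thus gives $\rC(X_S)\subset\mathcal D\cap\rC(X_N)\subset\rE(\mathcal D)\subset\rC(X_S)$, that is,
\begin{equation}\label{eq:diagonal}
\rE(\mathcal D)=\mathcal D\cap\rC(X_N)=\rC(X_S).
\end{equation}
As $\mathcal D$ contains the unitaries $u_t$, it contains $\mathcal A_S$. For the same reason, every $a\in\mathcal D$ satisfies $\rE(au_t^*)\in\rE(\mathcal D)=\rC(X_S)$ for all $t\in\Gamma$, so $a\in\mathcal A_S$ by (ii) and Proposition~\ref{prop:fourier}. Hence $\mathcal D=\mathcal A_S$, and \eqref{eq:diagonal} gives the last assertion of the theorem.

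Finally, $\rE(\mathcal A_T)=\rC(X_T)$ for every $T\subset N$. So for $T,T'\subset N$, we have $\mathcal A_T\subset\mathcal A_{T'}$ if and only if $\rC(X_T)\subset\rC(X_{T'})$. Since no $X_i$ is a point, this holds if and only if $T\subset T'$.
\end{proof}

\subsection{Lattices in products of Lie groups}

For completeness we check the hypotheses in the Lie case. This routine verification follows \cite[Section~4.3]{HLB26}.

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
The space $X_i$ is the sphere at infinity of the negatively curved symmetric space of $G_i$. It is a connected real-analytic manifold of positive dimension, on which $G_i$ acts faithfully and analytically. The action is $2$-transitive because there are only two Bruhat cells, and a nontrivial transvection along a geodesic is north--south.

Condition (i) is part of the assumption on $\Gamma$. Connected simple Lie groups of real rank one with finite center are weakly amenable \cite{CH89}. Weak amenability implies (AP), and (AP) passes to finite products and to lattices \cite[Theorems~1.12, 1.15 and~2.4]{HK94}. This gives (ii).

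For (iii), suppose that $t\in\Gamma$ fixes a nonempty open subset of $X_i$ pointwise. By analyticity and faithfulness, $t$ lies in $H=\prod_{k\neq i}G_k$. The continuous map $h\mapsto hth^{-1}$ on $H$ sends the projection of $\Gamma$, which is dense in $H$, into the closed discrete set $\Gamma$. It therefore sends all of $H$ into $\Gamma$, and it is constant because $H$ is connected. So $t$ is central in $H$, and $t=e$. Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Further consequences of the proof}\label{sec:further}

In this section, the actions $G_i\curvearrowright X_i$ are rank-one boundary actions and $\Gamma<G$ is a lattice satisfying condition (i) of Theorem~\ref{thm:main}.

\subsection{The commutative factor theorem}

We first recover \cite[Theorem~2.5]{HLB26}. For the lattices of Corollary~\ref{cor:lie}, it is a case of Dani's theorem \cite{Da84}.

\begin{proposition}
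The unital $\Gamma$-invariant $\rC^*$-subalgebras of $\rC(X_N)$ are exactly the algebras $\rC(X_S)$, $S\subset N$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be such a subalgebra, and let $S$ be the set of indices on which some function in $\mathcal B$ depends. Then $\mathcal B\subset\rC(X_S)$. For $f\in\mathcal B$, $j\in N$ and any $z\in Y_j$, Lemma~\ref{lem:pointwise} and dominated convergence show that $f\circ r_{j,z}$ is a weak limit of translates of $f$, so it lies in $\mathcal B$. Hence $\mathcal B\cap\rC(X_j)$ contains a nonconstant function for each $j\in S$. The argument of Step~2 gives $\rC(X_j)\subset\mathcal B$ for these $j$, so $\mathcal B=\rC(X_S)$.
\end{proof}

\subsection{Invariant subalgebras and a weaker freeness condition}

\begin{proposition}\label{prop:invariant}
Assume that $\Gamma$ acts topologically freely on $Y_j$ for every $j\in N$. Let $\mathcal D\subset\mathcal A_N$ be a unital $\rC^*$-subalgebra with $u_t^*\mathcal Du_t=\mathcal D$ for all $t\in\Gamma$. Then \eqref{eq:diagonal} holds for some $S\subset N$. If moreover $\mathcal D$ is intermediate and $\Gamma$ has {\rm(AP)}, then $\mathcal D=\mathcal A_S$.
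\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, condition (iii) served only to make the actions on the spaces $Y_j$ topologically free. Up to \eqref{eq:diagonal}, condition (ii) was not used, and the inclusion $\rC^*_\lambda(\Gamma)\subset\mathcal D$ served only to make $\mathcal D$ unital and invariant under conjugation.
\end{proof}

\begin{example}
Let $\Lambda=\PSL_2(\Z[\sqrt2])$, an irreducible lattice in $\PSL_2(\R)^2$, and let $\Gamma=\Lambda\times\Lambda<\PSL_2(\R)^4$ act on $\mathbb P^1(\R)^4$. Conditions (i) and (ii) hold. Condition (iii) fails, since no coordinate action is faithful. However, a nontrivial element of $\Gamma$ has at least two nontrivial coordinates, so $\Gamma$ acts topologically freely on the product of any three of the four circles. By Proposition~\ref{prop:invariant}, the intermediate $\rC^*$-subalgebras are exactly the sixteen algebras $\mathcal A_S$.
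\end{example}

\end{document}
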